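\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\calW}{\mathcal{W}}

\title{A Simple Quadratic-Time Algorithm for\\ the Schulze Voting Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Schulze method selects its winners by comparing widest paths in the weighted majority graph of an election. Sornat, Vassilevska Williams and Xu showed that, given this graph on $m$ candidates, all winners can be found in expected $\Oh(m^2\log^4 m)$ time. Their proof relies on a randomized data structure for decremental strong connectivity.

We give a short, self-contained proof of a stronger statement: all winners can be found deterministically in $\Oh(m^2)$ time, which is optimal. The algorithm repeatedly contracts a cycle of heaviest incoming edges, as in the Chu--Liu/Edmonds algorithm for optimum branchings. It uses only arrays and comparisons, and its correctness rests on one elementary lemma.
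\end{abstract}

\section{Introduction}

This paper is about computing the winners of \emph{the Schulze method}~\cite{Schulze03,Schulze11}, a voting rule for ranked ballots that has been adopted by Debian and many other organizations~\cite{SchulzeSurvey}. The method first summarizes the ballots in \emph{the weighted majority graph}, where the edge from candidate $u$ to candidate $v$ carries the margin of $u$ over $v$. It then compares candidates along paths. The width of a path is the smallest weight on it, and $B(u,v)$ is the largest width of a path from $u$ to $v$. A candidate $u$ wins if no other candidate $v$ has $B(v,u)>B(u,v)$. There may be several winners.

Suppose the graph is given and has $m$ vertices. Computing all values $B(u,v)$ takes $\Oh(m^3)$ time with the Floyd--Warshall algorithm, or $\Oh(m^{2.69})$ time with fast matrix multiplication~\cite{DuanP09}. Sornat, Vassilevska Williams and Xu~\cite[Theorem~1.1]{SVX21} avoided this computation and found all winners in expected $\Oh(m^2\log^4 m)$ time. To our knowledge, this has remained the best bound for the problem; it is also reported as such in~\cite{FGN26}. Its proof uses the decremental strong connectivity data structure of Bernstein, Probst and Wulff-Nilsen~\cite{BPW19}, and it is natural to ask whether such a heavy tool is needed.

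\subsection{Our Contribution}

We show that it is not. The randomization and the logarithmic factors can be removed along with it.

\begin{theorem}\label{thm:intro}
There is a deterministic $\Oh(m^2)$ time algorithm that takes a weighted majority graph on $m$ candidates and outputs the set of all Schulze winners.
\end{theorem}

We prove this for arbitrary edge weights, with ties allowed, as Theorem~\ref{thm:main}.

\paragraph{The algorithm.}
Let every candidate point to an opponent who inflicts its worst defeat. These pointers contain a cycle. Within the cycle, only the candidates whose worst defeat is mildest can win, and they win or lose together. We replace the cycle by one vertex that stands for those candidates, cap the weights entering it at the weight of that mildest defeat, and repeat. The last remaining vertex stands for exactly the set of winners.

\paragraph{The proof.}
The argument in~\cite{SVX21} has three parts: the data structure of~\cite{BPW19}, an extension of it that lists new components and maintains their in-degrees, and an induction over edge deletions. Here a single lemma about contracting a cycle (Lemma~\ref{lem:contract}) and a direct count of operations replace all three. We call no algorithm for paths, strong components or sorting, and we use no external result.

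\subsection{Related Work}

\paragraph{Random pivoting.}
The closest earlier simplification is due to Arora, Eppstein and Huynh~\cite{AEH26}. They find \emph{one} winner in expected $\Oh(m^2\log m)$ time by combining quickselect, Dijkstra's algorithm and the transitivity of the Schulze order. For listing all $k$ winners their bound is $\Oh(km^2\log m)$. Since $k$ can be as large as $m$, this does not recover the theorem of~\cite{SVX21}.

\paragraph{Dropping light edges.}
Schulze's Schwartz set heuristic~\cite{Schulze03} deletes edges from the lightest to the heaviest and keeps only the strong components that no edge enters. The algorithm of~\cite{SVX21} is a fast implementation of this process, and Fujishige, Goto and Nakada~\cite{FGN26} study its equivalence with the path definition. Tarjan~\cite{Tarjan83} computes the strong components for all weight thresholds at once by divide and conquer, with a logarithmic overhead. We take the threshold viewpoint from this line of work, but use it only in the analysis.

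\paragraph{Contracting cycles.}
The idea of choosing a best edge into each vertex and contracting a resulting cycle comes from the optimum branching algorithm of Chu and Liu~\cite{ChuL65}, Edmonds~\cite{Edmonds67} and Bock~\cite{Bock71}. Tarjan~\cite{Tarjan77} implemented that algorithm in quadratic time for dense graphs, and our running time analysis is of the same standard kind. Similar contractions produce Freidlin's hierarchy of cycles for Markov chains; see~\cite{GanC16}. These procedures adjust weights additively. What we add is the observation that a cap in place of the additive adjustment preserves the set of Schulze winners, ties included.

\section{Preliminaries}

A \emph{comparison graph} $G$ has a finite nonempty vertex set $V$ and an edge $(u,v)$ of real weight $w(u,v)$ for every ordered pair of distinct vertices. It is given as a matrix, and comparing or copying weights takes constant time. The weighted majority graph is the special case where $V$ is the set of candidates and $w(u,v)$ is the number of voters who strictly prefer $u$ to $v$ minus the number who strictly prefer $v$ to $u$. We allow general weights because contraction does not preserve the identity $w(u,v)=-w(v,u)$.

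For $u\neq v$, let $B(u,v)$ be the maximum, over all paths from $u$ to $v$, of the minimum weight on the path. The set of \emph{winners} is
\[
\calW(G)=\{x\in V : B(x,y)\ge B(y,x)\text{ for all }y\in V\setminus\{x\}\}.
\]
In particular, the vertex of a one-vertex graph is a winner.

For a real number $t$, let $G_t$ be the unweighted directed graph on $V$ formed by the edges of weight at least $t$. In a directed graph, $u$ \emph{reaches} $v$ if there is a path, possibly of length zero, from $u$ to $v$. A \emph{source} is a vertex with no incoming edge. A vertex $x$ is \emph{beaten} if some vertex reaches $x$ but is not reached by $x$.

\section{Warm-up}

We start with two folklore observations.

\begin{proposition}\label{prop:threshold}
A vertex $x$ is a winner of $G$ if and only if there is no $t$ such that $x$ is beaten in $G_t$.
\end{proposition}
\begin{proof}
For $u\ne v$, the vertex $u$ reaches $v$ in $G_t$ exactly when $B(u,v)\ge t$. So $x$ is beaten in $G_t$ exactly when $B(y,x)\ge t>B(x,y)$ for some $y\neq x$. Such $t$ and $y$ exist exactly when $x$ is not a winner.
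\end{proof}

\begin{proposition}\label{prop:beaten}
The following hold in every directed graph.
\begin{enumerate}
\item[(a)] A source is not beaten, and every other vertex that it reaches is beaten.
\item[(b)] Whether $x$ is beaten depends only on the subgraph induced by the vertices that reach $x$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (a) holds because no other vertex reaches a source. For (b), if $y$ reaches $x$, then every path from $y$ to $x$ or from $x$ to $y$ consists of vertices that reach $x$.
\end{proof}

\section{Finding All Winners}

\begin{theorem}\label{thm:main}
For every comparison graph $G$ on $m$ vertices, $\calW(G)$ can be computed deterministically in $\Oh(m^2)$ time.
\end{theorem}

Suppose $G$ has at least two vertices. For each vertex $v$, let $(p(v),v)$ be a heaviest edge entering $v$, with ties broken arbitrarily, and write $d(v)=w(p(v),v)$ for its weight. Following $p$ from any vertex eventually leads into a cycle. Let $Z$ be the vertex set of such a cycle. Then $|Z|\ge2$, and the edges $(p(v),v)$ with $v\in Z$ form a directed cycle. Put
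\[
\alpha=\min_{v\in Z}d(v)
\qquad\text{and}\qquad
Z^*=\{v\in Z: d(v)=\alpha\}.
\]
The \emph{contracted graph} $G'$ is obtained by replacing $Z$ with one new vertex $z$. Weights between vertices outside $Z$ are unchanged, and for $x\in V\setminus Z$ we set
\begin{equation}\label{eq:weights}
w(z,x)=\max_{v\in Z}w(v,x),
\qquad
w(x,z)=\min\Bigl\{\alpha,\ \max_{v\in Z}w(x,v)\Bigr\}.
\end{equation}

Algorithm~\ref{alg:all} repeats this step. It keeps, for every current vertex $v$, the set $S(v)$ of input vertices that $v$ stands for. The pointer $p$ is left undefined when there is only one vertex.

\begin{algorithm}[ht]
\caption{\textsc{Schulze-AllWinners}$(G)$}\label{alg:all}
\KwData{A comparison graph $G$.}
\KwResult{The set $\calW(G)$.}
For every vertex $v$, compute $p(v)$ and set $S(v)\gets\{v\}$\;
\While{$G$ has more than one vertex}{
  Follow $p$ until a vertex repeats, and let $Z$ be the cycle found\;\label{line:cycle}
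  Compute $\alpha$ and $Z^*$\;
  Replace $Z$ by a new vertex $z$ with the weights in~\eqref{eq:weights}\;\label{line:contract}
  $S(z)\gets\bigcup_{v\in Z^*}S(v)$\;
  Change every pointer $p(x)\in Z$ to $z$, and compute $p(z)$\;\label{line:pointers}
}
\KwRet{$S(v)$ for the only remaining vertex $v$}\;
\end{algorithm}

For example, take four candidates with positive margins $w(a,b)=12$, $w(b,c)=10$, $w(c,a)=4$, $w(e,b)=8$, $w(c,e)=6$ and $w(a,e)=2$. The first round has $Z=\{a,b,c\}$, $\alpha=4$ and $Z^*=\{a\}$, and it produces $w(z,e)=6$ and $w(e,z)=4$. The second round returns $\{a\}$, which is correct. Without the cap we would have $w(e,z)=8$ and would wrongly return $\{e\}$.

\begin{lemma}\label{lem:contract}
The set $\calW(G)$ is obtained from $\calW(G')$ by replacing $z$, if it is present, with the vertices of $Z^*$.
\end{lemma}
\begin{proof}
We first note that
\begin{equation}\label{eq:source}
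\text{if $t>\alpha$, then every $v\in Z$ is reached in $G_t$ by a source of $G_t$ that lies in $Z$.}
\end{equation}
Indeed, the sequence $v,p(v),p(p(v)),\dots$ runs through all of $Z$, so it has a first vertex $u$ with $d(u)<t$. This $u$ is a source of $G_t$. Every earlier vertex $y$ in the sequence has $d(y)\geq t$, so the edge $(p(y),y)$ is in $G_t$. Hence $u$ reaches $v$.

If $v\in Z\setminus Z^*$, apply~\eqref{eq:source} with $t=d(v)$. As $v$ is not itself a source of $G_t$, it is beaten there by Proposition~\ref{prop:beaten}(a), so it is not a winner.

For a vertex $x$ of $G$, write $x'=z$ if $x\in Z$, and $x'=x$ otherwise. By Proposition~\ref{prop:threshold}, it remains to show that for every $x\in(V\setminus Z)\cup Z^*$ and every $t$,
\[
x\text{ is beaten in }G_t\quad\Longleftrightarrow\quad x'\text{ is beaten in }G'_t.
\]
\begin{enumerate}
\item $t\le\alpha$.
The cap in~\eqref{eq:weights} does not affect which weights are at least $t$, so $G'_t$ is just $G_t$ with the vertices of $Z$ identified. The whole cycle is present in $G_t$, so the vertices of $Z$ already reach one another. Therefore $u$ reaches $v$ in $G_t$ if and only if $u'$ reaches $v'$ in $G'_t$, and the equivalence follows.

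\item $t>\alpha$.
The vertices of $Z^*$ are sources of $G_t$, and the cap makes $z$ a source of $G'_t$. So for $x\in Z^*$ both sides are false.

Now let $x\notin Z$. The two graphs agree on $V\setminus Z$, and the out-neighbors of $z$ in $G'_t$ are exactly the out-neighbors of $Z$ in $G_t$ that lie outside $Z$. By considering the last vertex of $Z$ on a path, we see that some vertex of $Z$ reaches $x$ in $G_t$ if and only if $z$ reaches $x$ in $G'_t$.

If this happens, then in each graph $x$ is reached by a source other than itself: by~\eqref{eq:source} in $G_t$, and by $z$ in $G'_t$. So $x$ is beaten in both, by Proposition~\ref{prop:beaten}(a). Otherwise, the vertices that reach $x$ lie in $V\setminus Z$ and induce the same subgraph in both graphs, and Proposition~\ref{prop:beaten}(b) gives the equivalence.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:all} returns the set of all winners of its input.
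\end{lemma}
\begin{proof}
Line~\ref{line:contract} replaces the edges from $Z$ to a vertex $x\notin Z$ by one edge with their maximum weight. So after Line~\ref{line:pointers}, every pointer again gives a heaviest incoming edge, and Lemma~\ref{lem:contract} applies in every round. By that lemma, the union of the sets $S(v)$ over the winners $v$ of the current graph never changes. At the start this union is the set of winners of the input, and at the end it is the returned set.
\end{proof}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:all} takes $\Oh(m^2)$ time.
\end{lemma}
\begin{proof}
Each round decreases the number of vertices and introduces one new vertex. So fewer than $2m$ vertices ever exist, and one $2m\times2m$ array holds all the weights. Initialization takes $\Oh(m^2)$ time.

In a round, Line~\ref{line:contract} fills one new row and one new column in $\Oh(m|Z|)$ time. Every other line takes $\Oh(m)$ time: we mark visited vertices in Line~\ref{line:cycle}, the sets $S(v)$ are disjoint sets of input vertices, and $p(z)$ is found by scanning one column. Each vertex belongs to $Z$ in at most one round, so the sizes $|Z|$ add up to less than $2m$. The total is $\Oh(m^2)$.
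\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Lemmas~\ref{lem:correct} and~\ref{lem:time}.
\end{proof}

\section{Conclusions}

All Schulze winners can be found in time linear in the size of the weighted majority graph. No deterministic algorithm is asymptotically faster. When all margins are zero everyone wins, while changing a single pair to $w(u,v)=2=-w(v,u)$ makes $v$ lose, so every pair must be inspected.

The algorithm only compares and copies weights, so it also applies to the other measures of link strength in~\cite{Schulze11}, such as ratio and winning votes. Since the sets $S(v)$ are never empty, it gives another proof that a winner always exists.

The algorithm does not compute the full Schulze order. It also does not speed up the construction of the graph from the ballots, for which the conditional lower bound of~\cite{SVX21} still applies.

\end{document}
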